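\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\conv}{\rightsquigarrow}
\newcommand{\Cc}{C_c^{\infty}}

\begin{document}

\title{How many coordinates does local equilibrium need?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Diffusion far from equilibrium regains a thermodynamic description in a space enlarged with one coordinate for each degree of freedom that has not relaxed. For interacting particles and for media with memory, however, this space can be very large. Here we show that, for a system with $N$ such degrees of freedom, the smallest space in which local equilibrium reproduces the entropy with arbitrary accuracy has exactly $\min(N,3)$ dimensions. Position, velocity, and one more coordinate are enough, whatever the interactions and the applied fields. Two coordinates are not enough when $N\geq3$, however the equilibrium potential and the phenomenological coefficients are chosen. The obstruction combines the entropy of mixing, the Onsager--Casimir relations, and Euler's formula for graphs on a surface. It persists when only part of the system is accessible, provided that the rest leaves a trace on it, as happens for a Brownian particle in a viscoelastic medium.
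\end{abstract}

\newpage

A thermodynamic description is useful because it is short. A few variables, an entropy, and linear laws between fluxes and forces take the place of the microscopic motion. Outside equilibrium this economy relies on local equilibrium~\cite{DM}, which fails when some variables relax as slowly as the density changes. A remedy that goes back to Prigogine and Mazur~\cite{PM} is to promote the slow variables to coordinates. Vilar and Rub\'{\i}~\cite{VR} coupled such coordinates to the position and showed that diffusion with inertia obeys the usual thermodynamic rules in the space of position and velocity. Their prescription, on which mesoscopic nonequilibrium thermodynamics is built~\cite{RRV}, adds one dimension for each non-equilibrated degree of freedom. They worked it out for ideal and local systems and expected interactions to call for nonlinear or integro-differential equations.

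The economy is lost when there are many slow variables. Recent thermodynamic treatments of memory use one linear auxiliary variable per relaxation mode~\cite{DK,FVS}, and for overdamped motion the resulting entropy production is unique among linear embeddings with conservative forces~\cite{DK}. They do not tell how many coordinates are needed once nonlinear descriptions are admitted. There are tests that exclude overdamped diffusion in one dimension~\cite{SBM}, but we know of none that excludes two. The closest results come from the theory of composites. In three dimensions, highly conducting fibers allow ordinary diffusion to imitate arbitrary symmetric nonlocal exchanges~\cite{CS}; in two, nonlocal terms do not appear if the conductivity is bounded from below~\cite{BC}. Both results concern symmetric transport on one fixed domain. They leave open whether a contorted surface, read through arbitrary observables, can imitate a space of higher dimension. Here we prove that it cannot, and we extend the fiber construction to inertia and external fields. Together, the two results give the exact number of coordinates.

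Let $y\in\mathbb{R}^N$ collect all the slow variables and let $n(y)$ be the density of an ensemble of copies of the system. The temperature is constant, and we use units in which the thermal energy and the mass are one. Local equilibrium in the $y$--space means that~\cite{VR}
\begin{equation}\label{le}
ds=-\mu\,dn\;,\qquad \mu=\ln n+\Phi(y)\;,\qquad
\frac{\partial n}{\partial t}=\nabla\cdot(L\nabla\mu)\;,\qquad L=n\,(D+A)\;.
\end{equation}
Here $D(y)$ is symmetric and nonnegative, $A(y)$ is antisymmetric, and all coefficients are smooth. The equilibrium distribution $d\nu=e^{-\Phi}dy$ is normalized, and $\av{\cdot}$ denotes the average over it. Inertial diffusion corresponds to $y=(x,v)$, $D_{vv}=1/\tau$, $D_{xx}=D_{xv}=0$, and $A_{xv}=-1$. In terms of the fugacity $w=e^{\mu}$, the kinetic equation and the total entropy are
\begin{equation}\label{kin}
\frac{\partial w}{\partial t}=Gw\equiv e^{\Phi}\,\nabla\cdot\left[e^{-\Phi}(D+A)\nabla w\right]\;,\qquad S[w]=\av{w-w\ln w}\;.
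\end{equation}
The adjoint $G^*$ is obtained by changing the sign of $A$. The part of $G$ that contains $A$ is of first order; we write it as $b\cdot\nabla$. With $\Gamma(f,g)=\nabla f\cdot D\nabla g$ and $\Gamma(f)=\Gamma(f,f)$, both $G$ and $G^*$ obey
\begin{equation}\label{chain}
GH(f)=H'(f)\,Gf+H''(f)\,\Gamma(f)\;,\qquad G(fg)=f\,Gg+g\,Gf+2\Gamma(f,g)\;,
\end{equation}
and they are related by Green's identity
\begin{equation}\label{green}
g\,Gf-f\,G^*g=e^{\Phi}\,\nabla\cdot\left[e^{-\Phi}\left(gD\nabla f-fD\nabla g+fg\,b\right)\right]\;.
\end{equation}
Time reversal $R$ changes the sign of the odd coordinates and preserves $\nu$. The Onsager--Casimir relations read $(Gf)\circ R=G^*(f\circ R)$.

We call the description \emph{well posed} if the closure of $G$, defined on the space $\Cc$ of smooth functions of compact support, generates a semigroup $P_t$ on $L^1(\nu)$ that preserves positivity, mass, and constants. In that case $(P_tf)\circ R=P_t^*(f\circ R)$. A standard sufficient condition~\cite{HN,Eb} is that $1-G^*$ be hypoelliptic and that there be cutoffs $\chi\in\Cc$, with $0\leq\chi\leq1$ and $\chi\to1$, for which $\Gamma(\chi)+|b\cdot\nabla\chi|\to0$ uniformly. Indeed, any $g\in L^2$ orthogonal to $(1-G)\Cc$ is then smooth and satisfies $\av{\chi^2g^2}\leq\av{g^2(\Gamma(\chi)+\chi\,b\cdot\nabla\chi)}$, so that $g=0$. Thus $(1-G)\Cc$ is dense in $L^2$, and hence in $L^1$.

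In practice only some of the coordinates, which we denote by $X$, are accessible. Starting from equilibrium, $w=1$, one can wait, select copies according to the value of $X$, and mix ensembles:
\begin{equation}\label{prep}
w\mapsto P_tw\;,\qquad w\mapsto g(X)\,w\;,\qquad (w,w')\mapsto w+w'\;.
\end{equation}
Here $g$ is continuous and lies between two positive constants. A \emph{preparation} is any finite combination of these operations. The states so obtained can be arbitrarily far from equilibrium. We write $\mathcal W$ for the set of linear combinations of preparations.

A \emph{model} is any other well-posed description of the form of Eq.~(\ref{le}), on an open subset of a compact manifold without boundary. In two dimensions this includes the plane, the cylinder, the sphere, and the torus. The model has its own time reversal, a smooth involution that preserves its equilibrium distribution and satisfies the Onsager--Casimir relations. It also has a measurable observable $\hat X$ with the same parities as $X$. We consider sequences of models on a fixed manifold, labeled by $\ell$, and impose no bounds on their coefficients. A hat marks the quantities of the $\ell$th model, averages of such quantities refer to its distribution $\hat\nu$, and limits are taken as $\ell\to\infty$. Each preparation gives a state $w$ of the system and a state $\hat w$ of the model. The sequence \emph{reproduces} the system if
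\begin{equation}\label{rep}
S[\hat w]\to S[w]\quad\text{for every preparation.}
\end{equation}
This is what is needed for the Gibbs equation of the model to give the right entropy.

Two conditions express that all $N$ degrees of freedom are relevant. The first is that they move:
\begin{itemize}
\item[(a)] On some open set, the vector field $b$, the columns of $D$, and their repeated commutators span all $N$ directions.
\end{itemize}
The second is that they leave a trace on the accessible variables:
\begin{itemize}
\item[(b)] The states of $\mathcal W$ are dense in $L^2(\nu)$.
\end{itemize}
Condition (b) is automatic when $X=y$. Our result is the following.

\medskip\noindent
\emph{For a well-posed system that satisfies (a) and (b), the smallest dimension of a sequence of models that reproduces it is $\min(N,3)$. Moreover, every well-posed system with $N\geq3$ is reproduced by models on $\mathbb{R}^3$ in which two of the coordinates are $y_1$ and $y_2$. The same models give the correct limiting densities and entropy production under any finite succession of smooth bounded external potentials for which the system remains well posed.}
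\medskip

Let us first see that the conditions hold in situations of interest. Take any number of Brownian particles with inertia, with $\Phi=U(x)+|v|^2/2$. The energy $U$ is smooth, tends to infinity at infinity, has integrable $e^{-U}$, and is otherwise arbitrary. The friction matrix is bounded and positive definite and may depend on all the positions. Then (a) holds everywhere, H\"ormander's theorem~\cite{Ho} gives hypoellipticity, and the cutoffs $\chi(\Phi/r)$, with $r\to\infty$, give well-posedness. To check (b), note that products of the first two operations in Eq.~(\ref{prep}) give conditional averages of products of functions of $X$ at past times. By time reversal, the closure of $\mathcal W$ therefore contains, up to composition with $R$, the average of any bounded functional of the future path of $X$ given the initial point $y$. The velocities are determined by the path of the positions, so (b) holds when $X=x$.

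A case with truly hidden variables is that of one particle in a viscoelastic medium:
\begin{equation}\label{gle}
\dot x=v\;,\quad
\dot v=-U'(x)-\gamma v+\sum_ic_i\zeta_i+\sqrt{2\gamma}\,\eta_0\;,\quad
\dot\zeta_i=-c_iv-\frac{\zeta_i}{\tau_i}+\sqrt{\frac{2}{\tau_i}}\,\eta_i\;.
\end{equation}
The $\eta_i$ are independent white noises, $\gamma\geq0$, $c_i\neq0$, and the $N-2$ relaxation times $\tau_i$ are distinct. This is Eq.~(\ref{le}) with $\Phi=U+v^2/2+\sum_i\zeta_i^2/2$ and constant $D$ and $A$. Condition (a) and well-posedness follow as before. Let only $x$ be accessible. Solving for $\zeta_i$, we find that
\[
v(t)-v(0)+\int_0^t\Big[U'(x(s))+\gamma v(s)+\sum_ic_i^2\int_0^se^{-(s-s')/\tau_i}v(s')\,ds'\Big]ds\;,
\]
which is a functional of the path of $x$, equals $\sum_ic_i\tau_i(1-e^{-t/\tau_i})\zeta_i(0)$ plus a Gaussian process independent of the initial point. The functions $1-e^{-t/\tau_i}$ are linearly independent. Averaging imaginary exponentials of linear combinations of $x(0)$, $v(0)$, and these functionals thus gives a nonzero multiple of every plane wave in $y$, and (b) follows. Consequently, a single relaxation mode already rules out every two-dimensional description, whereas three dimensions accommodate any number of modes.

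To prove the result we have to compare functions on different spaces. Suppose that each model has a map $\hat Y$ into $\mathbb{R}^N$ whose distribution tends weakly to $\nu$. Divide $\mathbb{R}^N$ into finitely many small cubes and an outer region. Refine this partition so slowly with $\ell$ that the ratios of the probabilities of its cells in model and system tend uniformly to one. For $f\in L^1(\nu)$, let $\Pi f$ be the $\nu$-average of $f$ over the cell that contains $\hat Y$. The operators $\Pi$ are uniformly bounded and $\av{|\Pi f|}\to\av{|f|}$. We write $\hat f\conv f$ if $\av{|\hat f-\Pi f|}\to0$. For bounded continuous $f$ this simply means that $\av{|\hat f-f(\hat Y)|}\to0$. The Trotter--Kato theorem for contraction semigroups on varying spaces (Ref.~\cite{EK}, Chapter~1, Theorem~6.1) states that
\begin{equation}\label{tk1}
\hat P_t\hat f\conv P_tf\quad\text{for all }t\geq0\text{ whenever }\hat f\conv f
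\end{equation}
if and only if, for each $f\in\Cc$, there are functions $\hat f$ in the domain of $\hat G$ with
\begin{equation}\label{tk2}
\hat f\conv f\;,\qquad \hat G\hat f\conv Gf\;.
\end{equation}
Since the models are well posed, these functions can be taken in $\Cc$.

We begin with the lower bound. Its first step is that \emph{a sequence of models that reproduces the entropy must contain the hidden variables, with the right dynamics and the right parities}. Take preparations $w_1,\dots,w_k$, one of which is the equilibrium state, and mix them with small positive weights $c_i$ into an equilibrium ensemble. The entropy of the mixture is
\begin{equation}
S\Big[1+\sum_ic_iw_i\Big]=1-\sum_{j\geq2}\frac{(-1)^j}{j(j-1)}\Big\langle\Big(\sum_ic_iw_i\Big)^j\Big\rangle\;,
\end{equation}
and likewise in the model. The states $\hat w_i$ are bounded uniformly in $\ell$, so these functions of the weights are analytic and uniformly bounded in a fixed complex neighborhood of the origin. By Eq.~(\ref{rep}) they converge for small positive weights. By Montel's theorem and the identity theorem, all their Taylor coefficients converge. Hence all the mixed moments converge, and the joint distribution of $(\hat w_1,\dots,\hat w_k)$ tends to that of $(w_1,\dots,w_k)$. (That entropies of mixtures determine such joint distributions is familiar from the comparison of statistical experiments~\cite{To}.) The same then holds for any finite family in $\mathcal W$.

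Let $d(Z,Z')=\av{\min(1,|Z-Z'|)}$. By (b), there are vectors $Z_j$ with components in $\mathcal W$ such that $d(Z_j,y)\leq1/j$. Since $d(\hat Z_i,\hat Z_j)\to d(Z_i,Z_j)$, we can let $j(\ell)\to\infty$ so slowly that $d(\hat Z_i,\hat Z_{j(\ell)})\leq3/i$ for all $i\leq j(\ell)$. We set $\hat Y=\hat Z_{j(\ell)}$. For each $w\in\mathcal W$, the distribution of $(\hat w,\hat Y)$ then tends to that of $(w,y)$. In particular, $\av{|\hat w-\varphi(\hat Y)|}\to\av{|w-\varphi|}$ for $\varphi\in\Cc$, and taking $\varphi$ close to $w$ gives $\hat w\conv w$. The set $\mathcal W$ is dense and closed under waiting, and the semigroups are contractions. Equation~(\ref{tk1}) follows.

The parities are fixed by the Onsager--Casimir relations. Each preparation is a sum of terms $w'=g_0P_{t_1}g_1\cdots P_{t_k}g_k$. With $\bar g(X)=g(RX)$, we have
\begin{equation}
\av{w\,(w'\circ R)}=\av{\bar g_kP_{t_k}\cdots\bar g_1P_{t_1}(\bar g_0w)}\;,
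\end{equation}
and the same identity holds in the model. The right-hand side is the mean of an element of $\mathcal W$, so it converges. Therefore $\av{(\hat w-\hat w'\circ\hat R)^2}\to\av{(w-w'\circ R)^2}$ for all $w,w'\in\mathcal W$. Choosing $w'$ close to $f$ in $L^1$, and then $w$ close to $w'\circ R$ in $L^2$, we see that $\hat f\conv f$ implies $\hat f\circ\hat R\conv f\circ R$. Applying time reversal to Eq.~(\ref{tk2}), we conclude that this equation holds also with $\hat G^*$ and $G^*$ in place of $\hat G$ and $G$.

The second step is to control the supports of the functions $\hat f$. We call a uniformly bounded sequence $\hat f\in\Cc$ that satisfies Eq.~(\ref{tk2}) a \emph{lift} of $f\in\Cc$. If it satisfies the adjoint equation we call it a \emph{dual lift}. In this step the two kinds can be interchanged throughout.

\emph{Every $f\in\Cc$ with $0\leq f\leq1$ has a lift with $0\leq\hat f\leq1$.} To see this, let $\hat f_0\in\Cc$ satisfy Eq.~(\ref{tk2}). Take a smooth function $\eta$ with $\eta(0)=0$ whose derivative vanishes outside $(0,1)$, equals one on $[\delta,1-\delta]$, and is monotonic on the two remaining intervals. Define $H$ by $H(0)=0$, $H''=|\eta''|$, and $H'=0$ on $[\delta,1-\delta]$, so that $|H'|=1-\eta'$. Since $\av{\hat GH(\hat f_0)}=0$, Eq.~(\ref{chain}) gives $\av{|\eta''(\hat f_0)|\hat\Gamma(\hat f_0)}=-\av{H'(\hat f_0)\hat G\hat f_0}$. Thus,
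\[
\av{|\hat G\eta(\hat f_0)-\hat G\hat f_0|}\leq2\av{(1-\eta'(\hat f_0))|\hat G\hat f_0|}\to2\av{(1-\eta'(f))|Gf|}\;.
\]
The limit tends to zero with $\delta$ because $Gf$ vanishes almost everywhere on the sets $f=0$ and $f=1$. Letting $\delta\to0$ slowly, $\hat f=\eta(\hat f_0)$ is the required lift. By linearity, every $f\in\Cc$ has a lift.

Lifts also have the right dissipation. Let $\hat f$ be a lift, let $\hat k$ be a dual lift plus a constant, and let $\omega=H''$ be any continuous function, with $H(0)=0$. From Eq.~(\ref{chain}),
\begin{equation}\label{en}
\av{\hat k\,\omega(\hat f)\hat\Gamma(\hat f)}=\av{H(\hat f)\,\hat G^*\hat k-\hat k\,H'(\hat f)\,\hat G\hat f}\to\av{k\,\omega(f)\Gamma(f)}\;.
\end{equation}

This allows us to cut lifts off. \emph{Let $\hat g\geq0$ and $\hat p$ be lifts of $g$ and $p$, and let $\chi$ be smooth and equal to one on an open interval $I$ that contains the values of $p$ on the support of $g$. Then $\chi(\hat p)\hat g$ is a lift of $g$.} Indeed,
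\begin{equation}\label{cut}
\hat G[\chi(\hat p)\hat g]=\chi(\hat p)\,\hat G\hat g+\hat g\,\chi'(\hat p)\,\hat G\hat p+2\chi'(\hat p)\,\hat\Gamma(\hat g,\hat p)+\hat g\,\chi''(\hat p)\,\hat\Gamma(\hat p)\;.
\end{equation}
The first term converges to $Gg$ and the second to zero. For the third, choose $k\in\Cc$ supported where $p\in I$, with $0\leq k\leq1$ and $k=1$ on the support of $g$, and a dual lift $0\leq\hat k\leq1$. For any continuous $\omega$ that vanishes on $I$, the Cauchy--Schwarz inequality gives
\begin{align*}
\av{|\omega(\hat p)\hat\Gamma(\hat g,\hat p)|}\leq{}&\av{\hat k\,\omega(\hat p)^2\hat\Gamma(\hat p)}^{1/2}\av{\hat\Gamma(\hat g)}^{1/2}\\
&+\av{\omega(\hat p)^2\hat\Gamma(\hat p)}^{1/2}\av{(1-\hat k)\hat\Gamma(\hat g)}^{1/2}\;.
\end{align*}
By Eq.~(\ref{en}), the two factors that contain $\hat k$ tend to zero and the other two stay bounded. For the last term, write Eq.~(\ref{cut}) with $\chi$ replaced by the function $H$ that vanishes on $I$ and has $H''=|\chi''|$, and take the average. The left-hand side averages to zero, and the first three terms now tend to zero in $L^1$. Hence $\av{\hat g\,|\chi''(\hat p)|\hat\Gamma(\hat p)}\to0$, as required.

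The third step is geometric. Let $N\geq3$. By (a), $D$ cannot vanish on the whole open set where that condition holds. After relabeling, shifting, and rescaling the coordinates, we can suppose that (a) holds and $D_{11}>0$ in the cube $Q=(-1,1)^N$. Take $u,p,q\in\Cc$ that coincide in $Q$ with $y_1,y_2,y_3$, a lift $\hat u$, and dual lifts $\hat p$ and $\hat q$. By Sard's theorem, $\hat u$ has a regular value $a$ with $|a|\leq1/\ell$. Given disjoint open intervals $I_1,\dots,I_M$ in $(-1,1)$, we define in the model the disjoint open sets
\begin{equation}
\mathcal U_i=\{\hat u>a,\ \hat p\in I_i\}\;,\qquad \mathcal U'_j=\{\hat u<a,\ \hat q\in I_j\}\;.
\end{equation}
Their counterparts in $Q$ are two layers of parallel bars, laid crosswise, so that each bar of one layer touches all the bars of the other. In the model, each set may break into many connected components. We show that \emph{the components inherit all the contacts of the bar}.

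Let $\hat\rho$ be any function, with $|\hat\rho|\leq1$, that is constant on each component of $\mathcal U_i$ and vanishes elsewhere. Along a subsequence there is a bounded function $\rho(y)$ such that $\av{\hat\rho\,\varphi(\hat Y)}\to\av{\rho\,\varphi}$ for all $\varphi\in\Cc$. Since $\hat u\conv u$, we have $\rho=0$ in the part of $Q$ with $y_1<0$. Consider now the bar $O_i=\{y\in Q:\ y_1>0,\ y_2\in I_i\}$ and nonnegative $f,g\in\Cc(O_i)$. By the second step, $f$ has a lift supported where $\hat u>a$, for large $\ell$, and $g$ has a dual lift supported where $\hat p\in I_i$. For these lifts, the vector field in Eq.~(\ref{green}) has compact support inside $\mathcal U_i$. Therefore $\av{\hat\rho\,(\hat g\,\hat G\hat f-\hat f\,\hat G^*\hat g)}=0$. Passing to the limit and using Eq.~(\ref{green}) again, we obtain, in the sense of distributions,
\begin{equation}\label{rho}
\int\nabla\rho\cdot\left(gD\nabla f-fD\nabla g+fg\,b\right)d\nu=0\;.
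\end{equation}
By linearity this holds for all $f,g\in\Cc(O_i)$. Taking $g=1$ on the support of $f$, and then the converse, gives $\int\nabla\rho\cdot(fb\pm D\nabla f)\,d\nu=0$ for both signs. Hence $b\cdot\nabla\rho=0$ and $\int\nabla\rho\cdot D\nabla f\,d\nu=0$. Adding the last identity, written for the product $fg$, to Eq.~(\ref{rho}) gives $\int g\,\nabla\rho\cdot D\nabla f\,d\nu=0$, so that $D\nabla\rho=0$. Commutators of vector fields that annihilate $\rho$ also annihilate it. By (a), $\rho$ equals a constant $\rho_0$ in $O_i$.

To measure the contacts, choose nonnegative $g_{ij}\in\Cc(Q)$, supported where $y_2\in I_i$ and $y_3\in I_j$, and normalized by
\[
\int_{y_1=0}g_{ij}\,D_{11}\,e^{-\Phi}\,dy_2\cdots dy_N=1\;.
\]
Cutting off twice, we obtain dual lifts $\hat g_{ij}\geq0$ supported where $\hat p\in I_i$ and $\hat q\in I_j$. Each point of the smooth level set $\hat u=a$ in this support has one component $C$ of $\mathcal U_i$ on one side and one component $C'$ of $\mathcal U'_j$ on the other. By compactness, only finitely many pairs occur. Let $F(C,C')\geq0$ be the integral of $\hat g_{ij}\,e^{-\hat\Phi}\,\hat\Gamma(\hat u)/|\nabla\hat u|$ over the part of the level set that lies between $C$ and $C'$. Let $F_j(C)$ be its sum over the components $C'$ of $\mathcal U'_j$. Integrating Eq.~(\ref{green}) over $C$, with $f=\hat u-a$, gives
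\begin{equation}
F_j(C)=\int_C\left[(\hat u-a)\,\hat G^*\hat g_{ij}-\hat g_{ij}\,\hat G\hat u\right]d\hat\nu\;.
\end{equation}
We multiply by the value of $\hat\rho$ on $C$, sum over the components, and pass to the limit. The same integration by parts, now in the system, yields
\begin{equation}
\sum_{C\subset\mathcal U_i}\hat\rho(C)\,F_j(C)\to\rho_0\int_{O_i}\left(u\,G^*g_{ij}-g_{ij}\,Gu\right)d\nu=\rho_0\;.
\end{equation}
The limit does not depend on $j$. If $\hat\rho=1$ on all of $\mathcal U_i$, then $\rho_0=1$. We can also take $\hat\rho(C)$ to be the sign of $F_j(C)-F_k(C)$. Since the argument applies to a subsequence of any subsequence, these two choices prove that
\begin{equation}\label{equi}
\sum_{C\subset\mathcal U_i}F_j(C)\to1\;,\qquad\sum_{C\subset\mathcal U_i}|F_j(C)-F_k(C)|\to0\;.
\end{equation}
The same holds for the components of $\mathcal U'_j$, with the two layers interchanged.

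Equation~(\ref{equi}) cannot be satisfied on a surface. Form a graph with an edge between $C$ and $C'$ whenever $F(C,C')>0$. Give this weight to the edge, and give each vertex $C$ of the first layer the weight $\max_jF_j(C)$, and similarly for the second layer. No edge then weighs more than either of its ends. By Eq.~(\ref{equi}), the total weight of the edges tends to $M^2$ and that of the vertices to $2M$.

If the model is two-dimensional, this graph can be drawn on its surface without crossings. We pick one point of contact for each edge and join it to a central point in each of the two components, using arcs that meet only at the central points; this is possible because the components are open, connected, and disjoint. The graph is bipartite and has no multiple edges. By Euler's formula, each of its subgraphs has at most $c$ edges per vertex, where $c$ depends only on the surface ($c=2$ for the plane). Every edge heavier than $t$ belongs to the subgraph formed by the vertices heavier than $t$. Integrating over $t$, we find that the total weight of the edges is at most $c$ times that of the vertices. In the limit,
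\begin{equation}\label{euler}
M^2\leq2cM\;,
\end{equation}
which is false for $M>2c$. \emph{No sequence of two-dimensional models reproduces the system.} For planar models, five bars in each layer are enough. The counting is that used to show that dense graphs have no finite planar emulator~\cite{CDHK}, in a weighted form similar to a lemma of Chiba and Nishizeki~\cite{CN}.

One dimension is excluded in the same way whenever $N\geq2$. We use a single set $\mathcal U=\{\hat u>a\}$ and three sets $\mathcal U'_j$, now with $q=y_2$ in $Q$, and obtain Eq.~(\ref{equi}) as before. A component $C$ of $\mathcal U$ has at most two end points, and the three functions $\hat g_j$ have disjoint supports. Thus one of the $F_j(C)$ vanishes, and $F_1\leq|F_1-F_2|+|F_1-F_3|$ for every component. Summing over components contradicts Eq.~(\ref{equi}). This completes the lower bound.

For $N\leq3$, the bound is attained by the system itself. For the rest of the result we build a model with coordinates $\xi\in\mathbb{R}^3$ out of flat plates connected by wires. The wires play the role of the fibers of Ref.~\cite{CS}. The plates carry the antisymmetric coefficients, which need two directions at once. Given $\ell$, we first write, for $y\in[-\ell-1,\ell+1]^N$,
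\begin{equation}\label{dec}
D+A+B=\sum_{\alpha=1}^{\alpha_0}E_\alpha\,k_\alpha(y)\,E_\alpha^{T}\;.
\end{equation}
Here the $E_\alpha$ are $N\times2$ integer matrices of rank two, and the $k_\alpha$ are smooth $2\times2$ matrices with positive definite symmetric part. The matrix $B$ is constant, symmetric, and nonnegative; it commutes with $R$, and $|B|\leq2/\ell$.

This decomposition is obtained as in Ref.~\cite{MW}. Each positive definite matrix is interior to a cone generated by finitely many matrices $ee^T$ with integer $e$, and near it the coefficients can be chosen positive and affine. A partition of unity then writes $D+1/\ell$ as a finite sum of such matrices with smooth nonnegative coefficients. We complete each $e$ to a matrix of rank two, add the coordinate planes to carry $A$, close the list under $E\mapsto RE$, and add the same small multiple of the identity to every $k_\alpha$.

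Let $h$ be small. To each point $z$ of the lattice $h\mathbb{Z}^N$ in $[-\ell,\ell]^N$, and to each $\alpha$, we assign a cube of side $h$. It has horizontal coordinates $s\in[-h/2,h/2]^2$, vertical coordinate $s_3\in[0,h]$, and measure $d\lambda=h^{N-3}ds\,ds_3$. Its points are labeled by $y=z+E_\alpha s$. Cubes with the same $\alpha$ whose lattice points differ by $h$ times a column of $E_\alpha$ are glued face to face. This gives finitely many plates, on each of which $y$ is an affine function of the horizontal coordinates. The plates are given the equilibrium mass and the conductance tensor
\begin{equation}
\frac{e^{-\Phi(y)}}{\alpha_0}\,d\lambda\qquad\text{and}\qquad
e^{-\Phi(y)}\begin{pmatrix}k_\alpha(y)&0\\0&1\end{pmatrix}d\lambda\;.
\end{equation}
On each plate, we perturb $(y_1,y_2)$ by at most $h$ into an invertible affine function of the horizontal coordinates and take it as $(\xi_1,\xi_2)$. We take $\xi_3=s_3+\text{constant}$, with constants that place the plates in separate layers of the half space $\xi_3>0$.

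In each cube, the vertical cylinder $|s|<h^{3/2}$ serves as a contact. The $\alpha_0$ contacts with the same $z$ are joined by thin tubes that leave the contacts vertically and otherwise avoid all the plates. Contacts and tubes form a connected Lipschitz domain $T_z$ in the same half space. In three dimensions these domains can be given disjoint closures, which is where the third dimension is used. We add a large isotropic conductance $\Lambda$ on each $T_z$, and no mass. We also choose a smooth map $\tilde y(\xi)$, of compact support in the half space, that equals $z$ near the closure of $T_z$. On each cube we take it to be $z+\beta(|s|/h^{3/2})E_\alpha s$, where $\beta$ is a fixed smooth function equal to zero on $[0,2]$ and to one on $[3,\infty)$.

The lower half space is filled with the mirror image under $\hat R\xi=(\pm\xi_1,\pm\xi_2,-\xi_3)$, the signs being the parities of $y_1$ and $y_2$. The reflected conductances are transposed, and $\tilde y(\hat R\xi)=R\tilde y(\xi)$. By the Onsager--Casimir relations of the system, this half is a construction of the same type, with $RE_\alpha$ and $k_\alpha(Ry)^T$ in Eq.~(\ref{dec}). The estimates below therefore apply to both halves. We call $m(\xi)$ and $K(\xi)$ the resulting densities of mass and conductance, and set
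\begin{equation}
\hat Y=(\xi_1,\xi_2,\tilde y_3,\dots,\tilde y_N)\;.
\end{equation}
The observable $\hat X$ consists of the corresponding components of $\hat Y$.

An external potential $V$ is added to the chemical potential, as $V(y)$ in the system and as $V(\hat Y)$ in the model. Let $G_V$ and $\hat G_V$ be the corresponding operators, and let $G'$ be $G_V$ with $D+B$ in place of $D$. We consider all the pairs $(f,V)$ such that $f\in\Cc$ is supported in $[-\ell+1,\ell-1]^N$, $|V|\leq\ell$, and $f$, $V$, and their derivatives up to third order are bounded by $\ell$ within unit distance of the support of $f$. Any fixed pair with $V$ smooth and bounded qualifies for large $\ell$. Constants $c'$ may depend on $\ell$ and on Eq.~(\ref{dec}), but not on $h$ or on the pair. The error made by using $\tilde f=f(\tilde y)$ in Eq.~(\ref{tk2}) is measured, for $\varphi\in\Cc(\mathbb{R}^3)$, by
\begin{equation}
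\mathcal E(\varphi)=\int e^{-V(\hat Y)}\left[\nabla\varphi\cdot K\nabla\tilde f+m\,\varphi\,(G'f)(\tilde y)\right]d\xi\;.
\end{equation}
With $\|\varphi\|^2=\int(m\varphi^2+\nabla\varphi\cdot K\nabla\varphi)\,d\xi$, we claim that, for $\Lambda$ large enough,
\begin{equation}\label{err}
|\mathcal E(\varphi)|\leq c'h^{1/2}\|\varphi\|\;.
\end{equation}

The conductance $\Lambda$ does not contribute to $\mathcal E$, because $\tilde f$ is constant on each $T_z$. On the plates, whose total $\lambda$-measure is at most $c'$, the maps $\tilde y$ and $\hat Y$ differ from $y$ by at most $c'h$. The gradients of $\tilde y$ and $y$ with respect to $s$ are bounded and differ only on a fraction of order $h$ of each cube. Replacing both maps by $y$ thus costs at most $c'h^{1/2}\|\varphi\|$. After this replacement we integrate by parts in $s$. There are no boundary terms, since $f(y)$ vanishes near the edges of the plates, and we obtain $\sum_{z,\alpha}\int\varphi\,e_\alpha(y)\,d\lambda$, with
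\[
e_\alpha=\frac{e^{-\Phi-V}}{\alpha_0}\,G'f-\nabla\cdot\left(e^{-\Phi-V}E_\alpha k_\alpha E_\alpha^T\nabla f\right)\;.
\]
These functions have bounded first derivatives, and $\sum_\alpha e_\alpha=0$ by Eq.~(\ref{dec}). Replacing $e_\alpha(y)$ by $e_\alpha(z)$ costs at most $c'h\|\varphi\|$. Since all cubes have the same measure, we can then subtract from $\varphi$ its mean $\varphi_z$ over $T_z$.

It remains to bound $\varphi-\varphi_z$. The contact occupies a fraction $\pi h$ of its cube. By the Poincar\'e inequality in the cube, the integral of the squared deviation of $\varphi$ from its mean over the contact is at most $c'(h^2/h)\int|\nabla\varphi|^2d\lambda$, with the gradient taken in $(s,s_3)$. By the Poincar\'e inequality in $T_z$, the squared difference between that mean and $\varphi_z$, multiplied by $h^N$, is at most $h\Lambda\int_{T_z}|\nabla\varphi|^2d\xi$ once $\Lambda$ is large enough. Hence $\sum_{z,\alpha}\int(\varphi-\varphi_z)^2d\lambda\leq c'h\|\varphi\|^2$, which proves Eq.~(\ref{err}).

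The coefficients still have to be made smooth. Both $m$ and $K$ are finite sums of smooth pieces restricted to compact sets. We replace the indicator function of each set by a smooth cutoff that equals one on it and vanishes outside a thin collar. We then add $\varepsilon e^{-|\xi|^2/2}$ to $m$, and the same multiple of the identity to $K$, respecting the mirror symmetry throughout. The norm $\|\varphi\|$ can only increase. In terms of the new norm, the Cauchy--Schwarz inequality bounds the change in $\mathcal E(\varphi)$ by a constant, independent of $\varepsilon$ and of the collars, times
\[
\left[\int\frac{|\delta m|^2+|\delta K|^2}{\varepsilon e^{-|\xi|^2/2}}\,d\xi\right]^{1/2}\|\varphi\|\;,
\]
where $\delta m$ and $\delta K$ are the changes in the coefficients. As the collars shrink, the integral tends to a constant times $\varepsilon$. Choosing in turn $h$, $\Lambda$, $\varepsilon$, and the collars, we achieve $|\mathcal E(\varphi)|\leq\|\varphi\|/\ell$ for all the pairs $(f,V)$ considered.

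The model is defined by $e^{-\hat\Phi}\propto m$ and $\hat D+\hat A=K/m$. It satisfies the Onsager--Casimir relations by construction. It is well posed for every $V$, because $\hat D$ is positive definite and, outside a compact set, $\hat D=1$ and $\hat A=0$. For $h$, $\varepsilon$, and the collars small enough, the total mass tends to two, the distribution of $\hat Y$ tends to $\nu$, and $\hat Y-\tilde y\to0$ in probability, since almost all the mass lies on the plates.

Now fix $f$ and $V$, and let $\hat e=(G'f)(\tilde y)-\hat G_V\tilde f$. Up to the normalization of $m$, we have $\mathcal E(\varphi)=\av{e^{-V(\hat Y)}\varphi\,\hat e}$. By the density of $(1-\hat G_V)\Cc$, there is $\psi\in\Cc$ for which $(1-\hat G_V)\psi+\hat e$ has $L^2$ norm at most $1/\ell$. Multiplying by $e^{-V(\hat Y)}\psi$ and averaging shows that $\|\psi\|^2$ is at most $\|\psi\|/\ell$ times a constant that depends only on $\sup|V|$. Thus $\|\psi\|\to0$, and
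\begin{equation}
\tilde f+\psi\conv f\;,\qquad\hat G_V(\tilde f+\psi)-(G'f)(\tilde y)\conv0\;.
\end{equation}
Since $G'f\to G_Vf$ uniformly, this is Eq.~(\ref{tk2}) in the presence of the field. The weight $e^{-V}$ only changes the $L^1$ norms into equivalent ones, so Eq.~(\ref{tk1}) holds for the semigroup $P_t^V$ of $G_V$.

Waiting in the field acts on the states as $w\mapsto e^{-V}P_t^V(e^Vw)$. This operation and those of Eq.~(\ref{prep}) preserve the relation $\hat w\conv w$, and they keep $\hat w$ between positive constants independent of $\ell$. Therefore, after any finite succession of them, the distribution of $\hat Y$ in the state $\hat w$ tends to that of $y$ in the state $w$. The entropy $S[\hat w]$ converges, and so does the entropy produced in each interval, which is the increase of $S[w]-\av{Vw}$. This proves the result. In particular, if $(y_1,y_2)$ are the position and velocity of one of many interacting particles, their distribution is the limit of $\int n(x,v,\theta)\,d\theta$. Here $\theta=\xi_3$, and $n$ obeys local linear laws with the ideal chemical potential
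\begin{equation}
\mu=\ln n(x,v,\theta)+\hat\Phi(x,v,\theta)\;.
\end{equation}

It is worth stressing that the third dimension is demanded by the entropy. The equilibrium statistics of $X$, at any number of times, can always be imitated with two coordinates. Take $\hat\Phi=|\xi|^2/2$ in the plane, up to a constant, with $\hat D=0$ and a constant $\hat A$ that makes the plane rotate with angular velocity $\omega$. Time reversal changes the sign of the polar angle $\phi$. Use the radius as the random seed of a stationary trajectory $X(t)$ of the system. Set $\hat X=X(\phi/\omega)$ for $0<\phi<\pi$, and extend it to negative angles by parity. The reversed trajectory has the same law as the original one, so the statistics over a time $t$ are exact unless the axis is crossed, which has probability at most $\omega t/\pi$. This model passes every such statistical test as $\omega\to0$, yet it produces no entropy at all.

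This possibility disappears when there are no antisymmetric coefficients. Suppose that $X=y$, that $A=0$ and $\hat A=0$, and that the models merely reproduce the two-time equilibrium correlations of bounded continuous functions of $y$. With $\hat Y=\hat X$, the quantity $\av{(\hat P_t[f(\hat Y)]-\varphi(\hat Y))^2}$ is a combination of correlations at times $0$, $t$, and $2t$. It therefore tends to $\av{(P_tf-\varphi)^2}$, and Eq.~(\ref{tk1}) follows. Lifts and dual lifts now coincide, and the second and third steps apply unchanged. Thus, overdamped diffusion on a two-dimensional landscape cannot imitate even the two-time correlations of overdamped diffusion in three dimensions, whatever observables are used.

We have assumed throughout a constant temperature and finitely many slow variables. The three-dimensional models reproduce the system only in the limit, and their coefficients become finer and more contrasted as the accuracy increases. They settle how many coordinates are needed, but they are not meant as an efficient numerical scheme or as a picture of the microscopic motion. The lower bound, for its part, gives no explicit value for the smallest error of a two-dimensional model. It also relies on condition (b), which has to be checked for each choice of accessible variables.

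In summary, the number of coordinates required to restore local equilibrium does not keep growing with the number of non-equilibrated degrees of freedom. Up to three, each of them needs its own dimension, and no nonlinear choice of variables can save one. Beyond three, interactions, inertia, and memory can all be absorbed into the equilibrium potential and the phenomenological coefficients of an ideal system that has just one coordinate besides position and velocity.

\end{document}
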